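\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, a4wide, enumerate}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Del}{Del}
\def\mO{\mathfrak O}
\def\p{\mathfrak p}
\def\T{\mathrm T}
\def\HH{\mathcal H}
\def\GG{\mathcal G}
\def\QQ{\mathbb Q}

\title{On Deligne isomorphisms for Henselian valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ and $F'$ be Henselian valued fields, with no restriction on their value groups, residue fields or characteristics, whose Krasner hyperfields of some level $l$ are isomorphic. We construct an isomorphism $\Gamma_F/I_F^l \cong \Gamma_{F'}/I_{F'}^l$ between their absolute Galois groups modulo upper ramification subgroups, by showing that $\Gamma_F/I_F^l$ is the Galois group of the hyperfield itself, in the sense of model theory. Deligne's theorem on close local fields and the tilting theorem for perfectoid fields are both special cases. So is Deligne's theorem for the logarithmic filtration of Abbes and Saito, with arbitrary residue fields and at every level. We deduce that standard isomorphisms for tori exist in the same generality.
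\end{abstract}

\maketitle

\section{Introduction}

\subsection{A rough form of the main result}

Let $F$ be a discretely valued Henselian field with perfect residue field, $\Gamma_F$ its absolute Galois group, and $I_F^l \subset \Gamma_F$ the $l$-th upper ramification subgroup. A theorem of P.~Deligne (\cite{Del84}), which makes precise an idea of M.~Krasner (\cite{Kra57}), says that $\Gamma_F/I_F^l$ depends only on the truncation of $F$ at level $l$. The theory of close local fields starts from this fact. For instance, it is what allows A.-M.~Aubert and S.~Varma (\cite{AV24}) to transfer a torus from one field to another, and then to compare the rational points of the two tori.

Two other theorems have the same shape. S.~Hattori (\cite{Hat14}) treats discretely valued fields with imperfect residue field of characteristic $p$, provided that $p$ vanishes in the truncated ring. The tilting theorem (\cite{Win83}, \cite{Sch12}, \cite{KL15}) says that a perfectoid field and its tilt, which agree modulo $p$, have the same Galois group. Each of the three proofs depends on the special nature of the fields involved. We show that the phenomenon does not.

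\begin{thm} \label{thm: rough}
Let $F$ and $F'$ be Henselian valued fields of any rank, with any residue fields, possibly with defect. Suppose that their truncations at a level $l$ are isomorphic. Then:
\begin{enumerate}[(i)]
\item There is an isomorphism $\Gamma_F/I_F^l \cong \Gamma_{F'}/I_{F'}^l$, canonical up to conjugation.
\item This group is the Galois group of the truncation.
\item The subgroup $I_F^l$ is the logarithmic ramification group of Abbes and Saito if $F$ is discretely valued, and is trivial if $F$ is perfectoid.
\item If $\T'/F'$ is the transfer of a torus $\T/F$, and $l$ is large relative to $m$ and $\T$, then the groups $\T(F)$ and $\T'(F')$ agree modulo their naive filtration subgroups of level $m$.
\end{enumerate}
\end{thm}

\subsection{The main result, stated precisely} \label{subsec: precise}

Valuations are written additively and denoted by $v$. The statements involve the following objects, which are discussed further in Section \ref{sec: notation}.
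\begin{enumerate}[(i)]
\item A \emph{level} for $F$ is an element $l > 0$ of $\QQ \otimes vF$. The truncation of $F$ at level $l$ is Krasner's \emph{hyperfield}
\[ H_l(F) = F^{\times}/\{x \mid v(x - 1) \geq l\}. \]
It carries its multiplication, its valuation, and the relations $v(\sum x_i) \geq \min v(x_i) + l$. \emph{Morphisms} are the maps preserving this structure (Definition \ref{df: morphism}).

\item For $F$ Henselian, we call a finite Galois extension $L/F$ \emph{at most $l$-ramified} if it has the following property: whenever $M/F$ is a Henselian valued extension and there is a morphism $H_l(L) \to H_l(M)$ over $H_l(F)$, there is an $F$-embedding $L \to M$. We let $I_F^l$ be the intersection of the groups $\Gamma_L$ over all such $L$.

\item For a large algebraically closed extension $\Omega/F$, we view $H_l(\Omega)$ as a first order structure in its own right. The \emph{Galois group of the hyperfield} $H_l(F)$, denoted by $\Pi_l(F)$, is the profinite group through which $\Aut(H_l(\Omega)/H_l(F))$ acts on the imaginary elements that are algebraic over $H_l(F)$.

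\item Let $\theta \neq 0$ be separable over $F$, with distinct conjugates $\theta = \theta_1, \dots, \theta_n$, and put $\kappa_i = v(\theta - \theta_i) - v(\theta) \geq 0$. We set $h(\theta) = \sum_{i \geq 2} \kappa_i$ and $\beta(\theta) = h(\theta) + \max_{i \geq 2} \kappa_i$, both being $0$ if $n = 1$.
\end{enumerate}

\begin{thm} \label{thm: main}
Let $F$ and $F'$ be Henselian valued fields, and $l$ a level for $F$.
\begin{enumerate}[(i)]
\item \label{main Galois} The natural map $\Gamma_F \to \Pi_l(F)$ induces an isomorphism of profinite groups
\[ \Gamma_F/I_F^l \overset{\cong}{\longrightarrow} \Pi_l(F). \]
A finite Galois extension of $F$ is at most $l$-ramified if and only if $I_F^l$ fixes it.

\item \label{main functorial} Every morphism $\phi \colon H_l(F) \to H_l(F')$ induces a continuous homomorphism
\[ \Del(\phi) \colon \Gamma_{F'}/I_{F'}^l \to \Gamma_F/I_F^l, \]
well-defined up to conjugation. It is compatible with composition, and is given by restriction if $\phi$ comes from an embedding of valued fields. In particular, it is an isomorphism if $\phi$ is one.

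\item \label{main filtration} For each level $m \leq l$ of $F$, the map $\Del(\phi)$ induces the map attached to the morphism $H_m(F) \to H_m(F')$ deduced from $\phi$.

\item \label{main explicit} Suppose that $\phi$ is an isomorphism. Let $f \in F[X]$ be the minimal polynomial of a separable element $\theta \neq 0$ with $\beta(\theta) < l$, and let $f^* \in F'[X]$ be any monic polynomial whose coefficients correspond to those of $f$ under $\phi$. Then $f^*$ is separable and irreducible, its roots have the same $h$ and $\beta$ as $\theta$, and the roots of $f$ and of $f^*$ form isomorphic sets over $\Gamma_F/I_F^l \cong \Gamma_{F'}/I_{F'}^l$.
\end{enumerate}
\end{thm}

The next theorem identifies $I_F^l$ in the familiar cases.

\begin{thm} \label{thm: comparison}
Let $F$ be a Henselian valued field, and $l$ a level for $F$.
\begin{enumerate}[(i)]
\item If $F$ is discretely valued, then $I_F^l$ is the $l$-th logarithmic ramification group of \cite{AS02}, and hence the classical upper ramification group if the residue field is perfect.
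\item In characteristic $p$, an extension of degree $p$ given by $\theta^p - \theta = b$, with or without defect, is at most $l$-ramified if and only if $v(b - c^p + c) > -l$ for some $c \in F$.
\item If $F$ is perfectoid, then $I_F^l$ is trivial.
\end{enumerate}
\end{thm}

\begin{cor} \label{cor: special cases}
\begin{enumerate}[(i)]
\item Let $F$ and $F'$ be discretely valued Henselian fields with arbitrary residue fields, such that $\mO_F/\p_F^l \cong \mO_{F'}/\p_{F'}^l$ for an integer $l \geq 1$. Then $\Gamma_F$ and $\Gamma_{F'}$ are isomorphic modulo their $l$-th logarithmic ramification groups, compatibly with the filtrations.
\item If $F$ is perfectoid with tilt $F^{\flat}$, then $\Gamma_F \cong \Gamma_{F^{\flat}}$.
\end{enumerate}
\end{cor}

Part (ii) is the tilting theorem, of which we thus obtain a new proof. Part (i) is Deligne's theorem when the residue field is perfect. Whether that theorem extends to imperfect residue fields was asked by T.~Hiranouchi and Y.~Taguchi (\cite{HT08}; see the introduction of \cite{Hat14}). Hattori answered this when $l$ is at most the absolute ramification index, for the non-logarithmic filtration, and compared logarithmic ramification up to level $l - 2$ under the same assumption. Part (i) answers the logarithmic form of the question with no assumption on $l$ and no loss of level.

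Most pairs of fields to which Theorem \ref{thm: main} applies are of neither kind. A simple example is given by the completions of $F(X)$ and $F^{\flat}(X)$ for the Gauss valuation, with $F$ perfectoid and $l = v(p)$.

Finally we return to tori. For a torus $\T$ over $F$ and $s > 0$, let $\T(F)_s$ be the naive filtration subgroup, consisting of the $t$ with $v(\chi(t) - 1) \geq s$ for all $\chi \in X^*(\T)$.

\begin{thm} \label{thm: tori}
Let $\phi \colon H_l(F) \to H_l(F')$ be an isomorphism, with $F$ and $F'$ Henselian. Let $L = F(\theta)$ be a finite Galois extension, with $\theta \neq 0$, put $h = h(\theta)$, and let $m$ be a level. Assume that $4h < l$ and $m + 3h \leq l$. Let $\T$ be a torus over $F$ split by $L$, and let $L'$ and $\T'$ be the transfers of $L$ and $\T$ along $\Del(\phi)$. Then $\phi$ induces a Galois equivariant isomorphism $H_m(L) \cong H_m(L')$, and there is an isomorphism
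\[ \T(F)/\T(F)_m \cong \T'(F')/\T'(F')_m, \]
functorial in $\T$, which matches $t$ and $t'$ exactly when $\chi(t)$ and $\chi(t')$ match for all $\chi \in X^*(\T) = X^*(\T')$.
\end{thm}

In the language of \cite{AV24} this is a standard isomorphism. There it is obtained for discrete valuations with perfect residue field, in general by way of N\'eron models.

\begin{remark}
K.~Kato and V.~Thatte (\cite{KT19}) define logarithmic ramification groups for all Henselian valued fields, indexed by ideals that need not be principal. We consider principal ideals only. Theorem \ref{thm: comparison} shows that our groups agree with theirs for discrete valuations and on Artin--Schreier extensions. We do not prove that they agree in general, and we do not treat the non-logarithmic filtration.
\end{remark}

\subsection{The case of a single polynomial}

The mechanism of Krasner and Deligne is the following. Let $f$ be the minimal polynomial of $\theta$. The set of $y$ such that $f(y)$ vanishes to relative precision $l$ can be described in terms of the hyperfield. If $\beta(\theta) < l$, this set consists of disjoint balls, one around each root, and so the Galois action on the roots is visible at level $l$. When $\theta$ is a uniformizer of a totally ramified Galois extension of a discretely valued field, $\beta(\theta)$ is the largest upper ramification break, so that nothing more is needed.

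In general, the valuation ring of a finite extension is not generated by one element, or even by finitely many. One can build the extension as a tower, but applying the above argument at each step loses precision. We avoid this loss by passing to algebraically closed fields first.

\subsection{The Galois group of a hyperfield}

The proof has three steps.
\begin{enumerate}[(i)]
\item Every morphism $H_l(F) \to H_l(F')$ extends, \emph{at the same level}, to an isomorphism between the hyperfields of large algebraically closed extensions (Corollary \ref{cor: extension}). Hence $\Pi_l(F)$ depends only on $H_l(F)$. This isomorphism is not claimed to be Galois equivariant.
\item The map $\Gamma_F \to \Pi_l(F)$ is nevertheless surjective (Proposition \ref{pro: surjective}). The reason is that a group acting transitively on a disc cannot preserve a nontrivial finite definable partition of it.
\item The kernel is $I_F^l$ (Corollary \ref{cor: kernel}). For this, automorphisms of hyperfields have to be lifted to automorphisms of fields, which is done by extracting $p$-th roots.
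\end{enumerate}

\subsection{Using earlier work}

Our definition of ``at most $l$-ramified'' is a multiplicative form of J.-M.~Fontaine's property $(P_m)$ (\cite{Fon85}). That this property detects the largest break in the classical case is due to M.~Yoshida (\cite{Yos09}), and its behavior at the break itself was determined by T.~Suzuki and Yoshida (\cite{SY10}). J.~Tolliver (\cite{Tol15}) related Krasner's hyperfields to Deligne's triples. In model theory, hyperfields are known as leading term structures (see \cite{Fle11}).

The Galois theory of imaginaries is due to B.~Poizat (\cite{Poi83}). Lemma \ref{lm: definable types} adapts to hyperfields an argument given for algebraically closed valued fields by E.~Hrushovski (\cite{Hru14}) and W.~Johnson (\cite{Joh20}). The approximation of elements of minimal degree in Section \ref{sec: extending} goes back to I.~Kaplansky (\cite{Kap42}), and Lemma \ref{lm: Frobenius} is the computation that underlies Fontaine's map $x \mapsto x^{\sharp}$. Model theoretic proofs of the tilting theorem have been given by F.~Jahnke and K.~Kartas (\cite{JK23}) and by S.~Rideau-Kikuchi, T.~Scanlon and P.~Simon (\cite{RSS25}). These rely on the base field being perfectoid or close to it.

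\subsection{How the paper is arranged}

Section \ref{sec: notation} fixes notation and collects what we need about model theory and about discs. Sections \ref{sec: extending}, \ref{sec: Galois} and \ref{sec: lifting} carry out the three steps above. Section \ref{sec: comparison} computes $I_F^l$ in the cases of Theorem \ref{thm: comparison}. Section \ref{sec: together} assembles the proofs of the theorems.

\section{Notation and review} \label{sec: notation}

\subsection{Hyperfields and their morphisms}

\begin{notn}
Extensions and automorphisms of valued fields respect the valuation rings. For a valued field $E$, we write $\mO_E$ for its valuation ring and $\bar E$ for an algebraic closure with an extension of $v$. We write $x \equiv y \pmod s$ for $v(x - y) \geq s$. Given a level $l$, the class of $x \in E^{\times}$ in $H(E) = H_l(E)$ is denoted by $[x]$. A tuple $(x_i)$ in $E^{\times}$ is \emph{null} if $v(\sum x_i) \geq \min v(x_i) + l$. This condition depends only on the classes $[x_i]$.
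\end{notn}

\begin{df} \label{df: morphism}
Let $E$ and $E'$ be valued fields with levels $l$ and $l'$. A \emph{morphism} $j \colon H_l(E) \to H_{l'}(E')$ is a group homomorphism that takes null tuples to null tuples, and induces an embedding of ordered groups $\QQ \otimes vE \to \QQ \otimes vE'$ sending $l$ to $l'$. We treat this embedding as an inclusion, and write $l$ for $l'$. When $j$ is understood, $x^*$ denotes any representative of $j[x]$, and $0^* = 0$.
\end{df}

\begin{remark} \label{rmk: morphisms}
\begin{enumerate}[(i)]
\item A homomorphism $E^{\times} \to H(E')$ that respects valuations as above, and takes tuples with sum zero to null tuples, induces a morphism. Indeed, a null tuple with nonzero sum acquires sum zero on appending a term of valuation at least $\min v(x_i) + l$, so its image is null. Applying this to $(1, -1)$, and to $(x, -1)$ with $[x] = 1$, shows that $-1$ goes to $[-1]$ and that the map factors through $H(E)$. In particular, a morphism of level $l$ induces one of each level $m \leq l$.
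\item Morphisms reflect nullity. If $(x_i)$ is not null and has sum $z$, then $(x_i^*, -z^*)$ is null, whence $v(\sum x_i^*) = v(z)$. In particular morphisms are injective.
\item The map $x \mapsto x^*$ is a ring homomorphism from $\mO_E$ to $\mO_{E'}/\{v \geq l\}$.
\end{enumerate}
\end{remark}

\subsection{A review of some model theory} \label{subsec: model theory}

Fix a strong limit cardinal $\lambda$ whose cofinality is larger than the fields under discussion. Sets of cardinality less than this cofinality are \emph{small}. A \emph{universal domain} is an algebraically closed valued field $\Omega$ with a level, which is a special model of cardinality $\lambda$ (\cite[Section 10.4]{Hod93}). Every small valued field with a level embeds in one. Subfields of $\Omega$ are understood to be small and to have $l$ as a level.

We view $\HH = H(\Omega)$ as a structure with the group law, the relations $v(x) \leq v(y)$ and $v(x) = l$, and the nullity relations. The words ``definable'' and ``type'', and the closures $\dcl$ and $\acl$, refer to $\HH$ together with its imaginary sorts, and not to the field $\Omega$. We use the following standard facts (\cite{Hod93}, \cite{vdD14}).
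\begin{itemize}
\item Algebraically closed nontrivially valued fields eliminate quantifiers. Hence every subset of $\Omega$ cut out by a formula of valued fields is a finite Boolean combination of balls, where points and $\Omega$ count as balls. Also, $H(C)$ is an elementary substructure of $\HH$ for every algebraically closed subfield $C$.
\item Small extensions of a subfield embed in $\Omega$ over it, and valued field embeddings of a subfield into $\Omega$ extend to automorphisms of $\Omega$.
\item $\HH$ is special of cardinality $\lambda$. Both $\Omega$ and $\HH$ realize every finitely satisfiable small set of conditions, which we call \emph{saturation}. An elementary map from a small subset of $H(\Omega)$ to $H(\Omega')$ extends to an isomorphism $H(\Omega) \to H(\Omega')$.
\end{itemize}

\begin{notn} \label{notn: Pi}
For a subfield $F \subset \Omega$, put $\GG_F = \Aut(\HH/H(F))$. Let $\Pi_l(F)$ be the group of permutations of $\acl(H(F))$ induced by $\GG_F$. It is profinite. Since finite sets of tuples are coded by imaginaries, a closed subgroup whose fixed points all lie in $\dcl(H(F))$ is the whole group (\cite{Poi83}).

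Now let $F$ be Henselian, so that $\Aut(\Omega/F)$ surjects onto $\Gamma_F = \Aut(\bar F/F)$. As $H(\bar F)$ is an elementary substructure, $\acl(H(F)) \subset \dcl(H(\bar F))$. Therefore $\Aut(\Omega/F) \to \Pi_l(F)$ factors through a continuous homomorphism $\Gamma_F \to \Pi_l(F)$. We denote its kernel by $N_F$. These objects do not change when $\Omega$ is enlarged.
\end{notn}

\subsection{Discs}

Put $U = \{x \in \Omega \mid v(x - 1) \geq l\}$. We identify subsets of $\HH \cup \{0\}$ with $U$-stable subsets of $\Omega$, and let $\Aut(\HH)$ fix $0$.

A \emph{disc} is a nonempty set $D \subset \Omega$ such that $x, y \in D$ and $v(z - x) \geq v(y - x)$ imply $z \in D$. Balls are discs, and so are the orbits of $U$. Two discs are nested or disjoint. Hence every subset of $\Omega$ is the disjoint union of its maximal discs, and these are $U$-stable if the subset is. We say that a set $Z$ \emph{fills} $D$ if $D \setminus Z$ is covered by finitely many proper subdiscs of $D$.

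\begin{lm} \label{lm: discs}
\begin{enumerate}[(i)]
\item If $D$ is a disc and $Z$ is a finite Boolean combination of balls, then exactly one of $Z$ and $\Omega \setminus Z$ fills $D$.
\item $\Aut(\HH)$ permutes the $U$-stable discs, and preserves the relation ``$Z$ fills $D$'' for $U$-stable $Z$ and $D$. The $U$-stable balls form a definable family.
\item Let $\theta$ be a root of $f \in \Omega[X]$ nearest to $y \in \Omega$. Then $v(f(z)) \geq v(f(y))$ whenever $v(z - \theta) \geq v(y - \theta)$.
\end{enumerate}
\end{lm}
\begin{proof}
A disc is not a finite union of proper subdiscs. Otherwise take these to be disjoint, and take $x$ and $y$ in two different ones. Among the points $x + a(y - x)$, with $a$ running over representatives of the infinite residue field, two lie in the same subdisc, which then contains both $x$ and $y$. Now each ball either contains $D$, or misses it, or is a proper subdisc. This gives (i).

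Put $d(x, y) = \min\{v(x - y), v(x) + l\}$. We have $d(x, 0) = d(0, x) = v(x)$, and for $x, y \neq 0$, $d(x, y)$ is the least $v(t)$ such that $(x, -y, t)$ is null. A nonempty $U$-stable set $D$ is a disc if and only if $x, y \in D$ and $d(x, z) \geq d(x, y)$ imply $z \in D$. The $U$-stable balls other than $\{0\}$ and $\Omega$ are given by conditions $d(x, z) \geq v(t)$ or $d(x, z) > v(t)$ on $z$. If $D$ is a single orbit of $U$, then a $U$-stable $Z$ fills $D$ exactly when it contains $D$. Otherwise the proper subdiscs in the definition of filling may be taken $U$-stable, because a disc is either $U$-stable or contained in one orbit. This gives (ii).

For (iii), any root $\theta_i$ satisfies $v(y - \theta_i) = \min\{v(y - \theta), v(\theta - \theta_i)\} \leq v(z - \theta_i)$.
\end{proof}

\section{Extending morphisms of hyperfields} \label{sec: extending}

\subsection{Adjoining one element}

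\begin{df}
Let $E(\theta)/E$ be an extension of valued fields of degree $n$, where $1 < n \leq \infty$. We call $\theta$ \emph{minimal} over $E$ if every $b \in \bar E$ of degree less than $n$ lies in $E$. We call it \emph{pure} if for each such $b$ there is $c \in E$ with $v(\theta - c) \geq v(\theta - b)$.
\end{df}

Minimal elements are pure, and every algebraically closed proper extension of $E$ contains one. If $\theta$ is minimal, polynomials of degree less than $n$ split over $E$, so $E(\theta)^{\times}$ is generated by $E^{\times}$ and the elements $\theta - c$ with $c \in E$.

\begin{notn}
If $n < \infty$, let $f$ be the minimal polynomial of $\theta$. For $c \in E$, let $v_c$ be the Gauss valuation
\[ v_c\Big(\sum a_i (X - c)^i\Big) = \min_i \big(v(a_i) + i\, v(\theta - c)\big). \]
Let $S$ be a finite set of nonzero polynomials in $E[X]$ of degree less than $n$. We say that $c$ \emph{suits} $S$ if $v(P(\theta)) = v_c(P)$ for all $P \in S$. Factoring over $\bar E$ shows that this holds if $v(\theta - c) \geq v(\theta - b)$ for all roots $b$ of members of $S$. So if $\theta$ is pure, every $S$ is suited by some $c$.

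Given a morphism $j \colon H(E) \to H(\Omega)$, extend $vE \to v\Omega$ to an ordered embedding of $vE(\theta)$, as one may by saturation. For $P = \sum a_i (X - c)^i$ and $u \in \Omega$, put $P^*(u) = \sum a_i^* u^i$.
\end{notn}

Suppose that $v(u) = v(\theta - c)$. Then $v(P^*(u)) \geq v_c(P)$. Applying $j$ to the formulas for the coefficients of a product and of a sum, we get, for polynomials of any degree,
\begin{equation} \label{eqn: congruences}
\begin{aligned}
(PQ)^*(u) &\equiv P^*(u) Q^*(u) && \pmod{v_c(P) + v_c(Q) + l}, \\
\Big(\sum P_i\Big)^*(u) &\equiv \sum P_i^*(u) && \pmod{\min v_c(P_i) + l}.
\end{aligned}
\end{equation}

\begin{lm} \label{lm: one step}
Let $c$ suit $S$, and let $v(u) = v(\theta - c)$. Assume one of the following:
\begin{enumerate}[(a)]
\item $n < \infty$, the set $S(\theta) = \{P(\theta) \mid P \in S\}$ is stable under inversion, and $v(f^*(u)) \geq v_c(f) + l$;
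\item $n = \infty$, and $v(P^*(u)) = v_c(P)$ for all $P \in S$.
\end{enumerate}
Then the map $P(\theta) \mapsto [P^*(u)]$ on $S(\theta)$ preserves valuations and the relations $x_1 x_2 = x_3$, and takes tuples with sum zero to null tuples.
\end{lm}
\begin{proof}
In case (b) this follows at once from \eqref{eqn: congruences}. In case (a), suppose that $P_1(\theta) P_2(\theta) = P_3(\theta)$, with $P_1, P_2 \in S$ and $P_3 \in S \cup \{1\}$. Then $P_1 P_2 = P_3 + f R$ for some $R$. Since $v_c(P_1 P_2) = v_c(P_3)$, we have $v_c(f) + v_c(R) \geq v_c(P_3)$. So \eqref{eqn: congruences} gives
\[ P_1^*(u) P_2^*(u) \equiv P_3^*(u) + f^*(u) R^*(u) \equiv P_3^*(u) \pmod{v_c(P_3) + l}. \]
Taking $P_3 = 1$ shows that $v(P^*(u)) = v_c(P)$ for every $P \in S$. The same congruence then gives multiplicativity. Finally, $\sum P_i(\theta) = 0$ forces $\sum P_i = 0$, so the tuple $(P_i^*(u))$ is null by \eqref{eqn: congruences}.
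\end{proof}

\begin{pro} \label{pro: one step}
Let $E$ be a small valued field and $j \colon H(E) \to H(\Omega)$ a morphism.
\begin{enumerate}[(i)]
\item If $\theta$ is minimal over $E$, then $j$ extends to $H(E(\theta))$.
\item Suppose that $E$ is algebraically closed, and that $y \in \Omega^{\times}$ has $[y] \notin j(H(E))$. Then there are a transcendental extension $E(\theta)$ and an extension of $j$ to $H(E(\theta))$ sending $[\theta]$ to $[y]$.
\end{enumerate}
\end{pro}
\begin{proof}
By Remark \ref{rmk: morphisms}(i), and by clearing denominators, it suffices to define the extension on $E[\theta] \setminus \{0\}$. By saturation it then suffices, for arbitrarily large finite $S$, to find $c$ and $u$ as in Lemma \ref{lm: one step}. Note that the map of that lemma agrees with $j$ on constants.

For (i), choose $c$ suiting $S$. If $n < \infty$, the polynomial $f^*$ has the same Newton polygon as $f(X + c)$, so it has a root $u$ of valuation $v(\theta - c)$. If $n = \infty$, take $u$ of that valuation with $v(u - z) \leq v(u)$ for all roots $z$ of the $P^*$. This is possible as the residue field is infinite.

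For (ii), fix representatives $c^*$, and put $\rho_c = v(y - c^*)$ for $c \in E$. The hypothesis gives $\rho_c < v(c) + l$. Suppose that $\rho_b \leq \rho_c$. Then $\rho_b < \min\{v(b), v(c)\} + l$, and $(c - b)^* \equiv c^* - b^*$ modulo the latter quantity. Hence
\begin{equation} \label{eqn: linear}
v\big((y - c^*) + (c - b)^*\big) = \rho_b, \qquad \text{and consequently} \qquad \rho_b = \min\{\rho_c, v(c - b)\}.
\end{equation}
Let $\theta$ be an indeterminate, and extend $v$ multiplicatively to $E(\theta)^{\times}$ by $v(\theta - b) = \rho_b$. Given $S$ containing $X$, let $c$ maximize $\rho_c$ among the roots of its members. By \eqref{eqn: linear}, $v(P(\theta)) = v_c(P)$ for $P \in S$. As $S$ is arbitrary, $v$ is a valuation. Put $u = y - c^*$. Condition (b) of Lemma \ref{lm: one step} holds for the linear factors of members of $S$ by \eqref{eqn: linear}, and so for $S$ by \eqref{eqn: congruences}. Moreover $X^*(u) = y$ if we take $1^* = 1$.
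\end{proof}

\subsection{Morphisms are elementary}

\begin{thm} \label{thm: elementary}
Let $E$ be a small valued field, and let $j_i \colon H(E) \to H(\Omega_i)$ be morphisms, where $\Omega_1$ and $\Omega_2$ are universal domains, possibly of different characteristics. Then $j_2 \circ j_1^{-1}$ is an elementary map.
\end{thm}
\begin{proof}
The maps of this form, for varying $(E, j_1, j_2)$, are isomorphisms between substructures by Remark \ref{rmk: morphisms}(ii). We show that they form a back-and-forth system. Let $[y] \in H(\Omega_1)$. By Proposition \ref{pro: one step}(i) and Zorn's lemma, $j_1$ and $j_2$ extend to $H(\bar E)$, so we may assume that $E$ is algebraically closed. If $[y]$ is not yet in the image of $j_1$, extend $j_1$ to some $H(E(\theta))$ by Proposition \ref{pro: one step}(ii), and then extend $j_2$ to $H(E(\theta))$ by Proposition \ref{pro: one step}(i). The other direction is symmetric.
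\end{proof}

\begin{cor} \label{cor: extension}
For a subfield $E \subset \Omega$, every morphism $H(E) \to H(\Omega')$ extends to an isomorphism $H(\Omega) \to H(\Omega')$. \qed
\end{cor}

\subsection{Morphisms over a subfield}

\begin{lm} \label{lm: nested}
Let $E \subset \Omega$ be a subfield, $E(\theta)$ a proper extension, and $j \colon H(E(\theta)) \to \HH$ a morphism over $H(E)$. Then any two of the balls $B_c = c + (\theta - c)^* U$, for $c \in E$, meet. More precisely, $B_c \subset B_b$ if $v(\theta - c) \geq v(\theta - b)$. If $\theta$ is algebraic and $y \in B_c$, then $v(f(y)) \geq v_c(f) + l$.
\end{lm}
\begin{proof}
Apply $j$ to the relation $(\theta - c) + (c - b) - (\theta - b) = 0$, and to the expansion of $f(\theta) = 0$ in powers of $\theta - c$.
\end{proof}

\begin{lm} \label{lm: Y}
Let $E \subset \Omega$ be Henselian, let $\theta$ be algebraic and pure over $E$, and put
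\[ Y = \{y \in \Omega \mid v(f(y)) \geq v(f(c)) + l \text{ for all } c \in E\}. \]
For each $y \in Y$, the rule $P(\theta) \mapsto [P(y)]$, for $\deg P < n$, defines a morphism $H(E(\theta)) \to H(E(y))$ over $H(E)$. If $\theta$ is minimal, every morphism $H(E(\theta)) \to \HH$ over $H(E)$ is of this form.
\end{lm}
\begin{proof}
As $E$ is Henselian, all roots of $f$ are at the same distance from $c$, so $v_c(f) = v(f(c))$. If $y \in Y$, then some root of $f$ is nearer to $y$ than to $c$, whence $v(y - c) = v(\theta - c)$. The first assertion now follows from Lemma \ref{lm: one step}(a), with $a^* = a$ for $a \in E$ and $u = y - c$. Conversely, given a morphism, Lemma \ref{lm: nested} and saturation provide $y \in \bigcap_c B_c \subset Y$. The morphism attached to $y$ agrees with the given one on $E^{\times}$ and on the $\theta - c$, and these generate $E(\theta)^{\times}$.
\end{proof}

\section{The Galois group of a hyperfield} \label{sec: Galois}

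In this section and the next two, $F \subset \Omega$ is Henselian.

\subsection{Surjectivity}

\begin{pro} \label{pro: surjective}
The homomorphism $\Gamma_F \to \Pi_l(F)$ is surjective.
\end{pro}
\begin{proof}
Let $e \in \acl(H(F))$ be fixed by $\Aut(\Omega/F)$. We must show that $e \in \dcl(H(F))$. Suppose not. By Zorn's lemma, there is a maximal subextension $E$ of $\bar F/F$ with $e \notin \dcl(H(E))$. Then $E \neq \bar F$. Choose $\theta \in \bar F$ minimal over $E$.

By maximality, $e$ is definable from $H(E)$ and finitely many classes $[\theta - b]$. After translating $\theta$, we may assume that $0$ is one of these $b$, and is the nearest to $\theta$. By Lemma \ref{lm: nested}, an element of $\GG_E$ fixing $[\theta]$ fixes all these $[\theta - b]$. Hence $e \in \dcl(H(E), [\theta])$. Let $X$ be the $\GG_E$-orbit of $[\theta]$. We obtain a map
\[ \Phi \colon X \to \GG_E \cdot e, \qquad g[\theta] \mapsto ge, \]
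which is the restriction of a definable function and takes finitely many values.

By Corollary \ref{cor: extension} and Lemma \ref{lm: Y}, $X = YU$ as a subset of $\Omega$. By Lemma \ref{lm: discs}(iii), each maximal disc of $X$ therefore contains a root of $f$. By Lemma \ref{lm: discs}(i), each maximal disc is filled by exactly one fiber of $\Phi$. Let $X_0$ be the set of $x \in X$ such that the fiber through $x$ fills the maximal disc through $x$. It is nonempty, and it is stable under $\GG_E$ by Lemma \ref{lm: discs}(ii). Since $X$ is an orbit, $X_0 = X$. Thus $\Phi$ is constant on each maximal disc.

The roots of $f$ are conjugate under $\Aut(\Omega/E)$, because $E$ is Henselian, and this group fixes $e$. So $\Phi$ takes the value $e$ at every root, and hence everywhere. This says that $\GG_E$ fixes $e$, contrary to the choice of $E$.
\end{proof}

\subsection{Two properties of the kernel}

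\begin{pro} \label{pro: Krasner}
Let $\theta \neq 0$ be separable over $F$, with minimal polynomial $f$, conjugates $\theta_1, \dots, \theta_n$, and $r = v(\theta)$. Suppose that $\beta(\theta) < l$. Then the set $Z = \{y \mid v(f(y)) \geq nr + l\}$ is $U$-stable and definable over $H(F)$, and its maximal discs are the $n$ distinct balls
\[ \{y \mid v(y - \theta_i) \geq r + l - h(\theta)\}. \]
Consequently $N_F$ fixes $\theta$.
\end{pro}
\begin{proof}
We have $y \in Z$ if and only if $v(y^n) = v(f(0))$ and the nonzero monomials of $f(y)$ form a null tuple. This proves the first assertion. If $\theta$ is a root nearest to $y$, and $s = v(y - \theta) - r$, then
\[ v(f(y)) = nr + s + \sum_{i \geq 2} \min\{s, \kappa_i\}. \]
The right side increases strictly with $s$, and equals $nr + l$ at $s = l - h(\theta)$, since $l - h(\theta) > \max \kappa_i$. So $Z$ is the disjoint union of the stated balls. They are its maximal discs, as no disc is a finite union of proper subdiscs. By Lemma \ref{lm: discs}(ii) they are definable and are permuted by $\GG_F$, so their codes lie in $\acl(H(F))$. Finally, $\Gamma_F$ permutes them as it permutes the roots.
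\end{proof}

\begin{pro} \label{pro: fixed implies bounded}
A finite Galois extension $L/F$ fixed by $N_F$ is at most $l$-ramified.
\end{pro}
\begin{proof}
By Proposition \ref{pro: surjective}, we have a homomorphism
\[ \rho \colon \GG_F \to \Pi_l(F) \cong \Gamma_F/N_F \to \Gal(L/F), \]
which on $\Aut(\Omega/F)$ is restriction to $L$. By the same proposition for $L$, each element of $\GG_L$ acts on $\acl(H(F))$ as some element of $\Aut(\Omega/L)$. Hence $\rho(\GG_L) = 1$.

Let $M/F$ be Henselian, and let $j \colon H(L) \to H(M)$ be a morphism over $H(F)$. Replacing $M$ by a small Henselian subfield whose hyperfield contains the image, we may assume that $M \subset \Omega$. By Corollary \ref{cor: extension}, $j$ extends to some $g \in \GG_F$. For $\tau \in \Aut(\Omega/M)$ we have $g^{-1} \tau g \in \GG_L$, and so $\rho(\tau) = 1$. As $\Aut(\Omega/M)$ surjects onto $\Gal(LM/M)$, we conclude that $L \subset M$.
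\end{proof}

\section{Lifting morphisms to fields} \label{sec: lifting}

We now prove the converse of Proposition \ref{pro: fixed implies bounded}.

\subsection{Raising the level by Frobenius}

In this subsection the residue characteristic is $p > 0$, with $v(p) = \infty$ if $p = 0$ in $\Omega$. We fix subfields $E \subset C$ of $\Omega$, where $C$ is algebraically closed and
\begin{equation} \label{eqn: semiperfect}
E^{\times} = (E^{\times})^p \cdot (1 + p \mO_E).
\end{equation}
Algebraically closed fields and perfectoid fields satisfy \eqref{eqn: semiperfect}.

\begin{lm} \label{lm: Frobenius}
Put $l_1 = l + \min\{l, v(p)\}$. Every morphism $j \colon H_l(C) \to H_l(\Omega)$ over $H_l(E)$ is induced by a morphism $j_1 \colon H_{l_1}(C) \to H_{l_1}(\Omega)$ over $H_{l_1}(E)$.
\end{lm}
\begin{proof}
For $a, b \in \mO_{\Omega}$, $a \equiv b \pmod l$ implies $a^p \equiv b^p \pmod{l_1}$. So $x \mapsto (x^*)^p$ is a homomorphism $C^{\times} \to H_{l_1}(\Omega)$. We claim that if $\sum x_i^p = 0$, then the tuple $((x_i^*)^p)$ is null at level $l_1$.

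We may assume that $\min v(x_i) = 0$. Write $(\sum X_i)^p = \sum X_i^p + p Q(X)$, where $Q$ has integer coefficients, and put $\epsilon = \sum x_i$. Then $\epsilon^p = p Q(x)$. By Remark \ref{rmk: morphisms}(iii), $\epsilon^* \equiv \sum x_i^*$ and $Q(x)^* \equiv Q(x^*)$ modulo $l$. Since $p \in E$, we have $(\epsilon^*)^p \in p\, Q(x)^* U$. Therefore
\[ \Big(\sum x_i^*\Big)^p \equiv (\epsilon^*)^p \equiv p\, Q(x^*) \pmod{l_1}, \]
which proves the claim.

Applied to pairs, the claim shows that the class of $(x^*)^p$ at level $l_1$ depends only on $x^p$. By Remark \ref{rmk: morphisms}(i), $x^p \mapsto (x^*)^p$ thus defines a morphism $j_1$, which induces $j$ and fixes the classes of $(E^{\times})^p$. For $0 \neq b \in \mO_E$, the class $j_1[1 + pb]$ is represented by $1 + z$, where $z$ represents $j_1[pb]$. As $z \in pb\, U$, this class is $[1 + pb]$. By \eqref{eqn: semiperfect}, $j_1$ is the identity on $H_{l_1}(E)$.
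\end{proof}

\begin{pro} \label{pro: lifting}
Suppose that $l \leq N v(p)$ for some positive integer $N$. Then every morphism $j \colon H(C) \to \HH$ over $H(E)$ is induced by an $E$-embedding of valued fields $C \to \Omega$.
\end{pro}
\begin{proof}
Iterating Lemma \ref{lm: Frobenius} gives compatible morphisms $j_k$ of levels $l_k$, where $(1 + k/N) l \leq l_k \leq 2^k l$. By Zorn's lemma, choose an $E$-embedding $E_1 \to \Omega$, with $E \subset E_1 \subset C$, that induces all the $j_k$ on $E_1$ and is maximal with this property. Identify $E_1$ with its image, and regard $C$ as an abstract extension of it. Suppose that $E_1 \neq C$, and let $\theta \in C$ be minimal over $E_1$.

By Lemma \ref{lm: nested} and saturation, there is $y \in \Omega$ such that $y - c$ represents $j_k[\theta - c]$ for all $c \in E_1$ and all $k$. In particular $y \notin E_1$. If $\theta$ is transcendental, then $E_1$ is algebraically closed, so $y$ is transcendental too. If $\theta$ is algebraic, let $y_1, \dots, y_n$ be the roots of $f$ with multiplicity, $y_1$ being nearest to $y$. For all $c$ and $k$, Lemma \ref{lm: nested} gives
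\[ l_k \leq v(f(y)) - v_c(f) = \sum_i \max\{0, v(y - y_i) - v(y - c)\}. \]
So $v(y - y_1) - v(y - c) \geq l_k/n$ for all $k$. By the bounds on the $l_k$, the left side then exceeds every $l_k$, and we may replace $y$ by $y_1$.

In both cases $\theta \mapsto y$ defines an embedding of $E_1(\theta)$. It induces the $j_k$ on generators of $E_1(\theta)^{\times}$, hence everywhere, and in particular respects the valuation. This contradicts maximality.
\end{proof}

\subsection{Generic points}

\begin{lm} \label{lm: definable types}
Let $A = \acl(A)$ be a small set of imaginaries. Every nonempty $A$-definable set $Z \subset \HH^k$ belongs to a complete type over $\HH$ that is definable over $A$.
\end{lm}
\begin{proof}
First let $k = 1$. Write $Z \subset \Omega$ as a finite union of pieces, each a ball $B_i$ with finitely many proper subballs removed. Then $Z$ fills each $B_i$, and any disc filled by $Z$ lies in some $B_i$. So there are finitely many discs maximal among those filled by $Z$, and they are balls. Let $B$ be one of them. It contains $zU$ for any $z \in B \cap Z$, so for $u \in U$ the ball $uB$, which is also maximal, meets $B$. Hence $B$ is $U$-stable. By Lemma \ref{lm: discs}(ii) its code is algebraic over $A$, and so lies in $A$.

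By Lemma \ref{lm: discs}(i), the definable sets that fill $B$ form a complete type, which contains $Z$ and is invariant over $A$. It remains to see that the type is definable. This is clear if $B$ is one orbit of $U$. Otherwise, a member of a definable family fills $B$ if and only if, for some integer $s$, its complement in $B$ is covered by $s$ proper $U$-stable subballs. This is a countable union of definable conditions on the parameter. So is its negation, which says that the complement fills $B$. By saturation it is a definable condition.

Now let $k > 1$. By induction, the projection of $Z$ to $\HH^{k - 1}$ belongs to an $A$-definable type $q$. Realize $q$ by $a$ in $\HH_1 = H(\Omega_1)$, where $\Omega_1$ is a universal domain in which $\Omega$ is small. For a finite tuple $b$ from $\acl(A, a)$, we claim that $\tp(a, b/\HH)$ is $A$-definable. It is definable, because $q$ is definable and $\tp(b/\HH, a)$ is isolated. It has finitely many conjugates over $A$, because they all extend $q$ and contain a fixed formula making $b$ algebraic over $A$ and $a$. So its defining formulas have their codes in $\acl(A) = A$.

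By the case $k = 1$, the fiber of $Z$ over $a$ belongs to a type over $\HH_1$ that is definable over $\acl(A, a)$. Let $c$ realize it. Composing its defining formulas with those of the types $\tp(a, b/\HH)$ shows that $\tp(a, c/\HH)$ is $A$-definable.
\end{proof}

\begin{lm} \label{lm: generic points}
Let $\tau \in \Aut(\Omega/F)$ stabilize each member of a small family of balls $b_i + a_i \mO_{\Omega}$, where $a_i \neq 0$. Then there is a Henselian subfield $M \supset F$ of $\Omega$ that meets all these balls, such that $\tau$ fixes $M \cap \bar F$ pointwise.
\end{lm}
\begin{proof}
Choose a subfield $C = \tau(C)$ containing $\bar F$ and the $a_i$ and $b_i$. Embed in $\Omega$, over $C$, the rational function field $C((Y_i)_i)$ with its Gauss valuation. Put $x_i = b_i + a_i Y_i$. The field automorphism of $C((Y_i)_i)$ that is $\tau$ on $C$ and fixes the $x_i$ sends $Y_i$ into $\mO_C^{\times} Y_i + \mO_C$. So it preserves the valuation ring, and extends to $\Omega$. The extension fixes the Henselization $M$ of $F((x_i)_i)$ pointwise, and agrees with $\tau$ on $\bar F$.
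\end{proof}

\subsection{Determining the kernel}

\begin{pro} \label{pro: bounded implies fixed}
An at most $l$-ramified finite Galois extension $L/F$ is fixed by $N_F$.
\end{pro}
\begin{proof}
Suppose first that the residue characteristic is $p > 0$, and that $l \leq N v(p)$ for some $N$. Let $\sigma \in \Aut(\Omega/F)$ lift an element of $N_F$, so that $\sigma$ fixes $A = \acl(H(F))$ pointwise. Let $w$ enumerate $H(L)$. Consider the following conditions on a tuple $w_1$:
\[ \tp(w_1/A) = \tp(w/A), \qquad \varphi(w_1, b) \leftrightarrow \varphi(w_1, \sigma b), \]
where $\varphi$ runs over formulas and $b$ over tuples from $H(\bar F)$. They are finitely satisfiable by Lemma \ref{lm: definable types}, since $\sigma$ fixes every $A$-definable type. So such a $w_1$ exists. Then $w \mapsto w_1$ is a morphism $H(L) \to \HH$ over $H(F)$, and there is $g \in \Aut(\HH)$ that fixes $w_1$ and agrees with $\sigma$ on $H(\bar F)$.

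Choose an algebraically closed subfield $C \supset \bar F$ with $w_1 \subset H(C)$. Apply Proposition \ref{pro: lifting}, with $E = \bar F$, to the restriction of $\sigma^{-1} g$ to $H(C)$. Extend the resulting embedding to $\Omega$, and compose it with $\sigma$. We get $\tau \in \Aut(\Omega/F)$ that agrees with $\sigma$ on $\bar F$ and fixes $w_1$. By Lemma \ref{lm: generic points}, there is a Henselian $M \supset F$ with $w_1 \subset H(M)$, such that $\sigma$ fixes $M \cap \bar F$. As $L/F$ is normal and at most $l$-ramified, $L \subset M$. Hence $\sigma$ fixes $L$.

In the remaining case $F$ has characteristic zero, and $l$ lies above the convex subgroup $\Delta$ of $v\bar F$ generated by the valuations of the positive integers. The coarsening of $v$ by $\Delta$ is Henselian with residue characteristic zero. So $\bar F$ is generated over $F$ by radicals of elements of $F^{\times}$, together with units for the coarsening whose conjugates have distinct residues. Each of these generators $\theta$ has $\beta(\theta) \in \Delta$. By Proposition \ref{pro: Krasner}, $N_F$ is trivial.
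\end{proof}

\begin{cor} \label{cor: kernel}
We have $N_F = I_F^l$, and a finite Galois extension of $F$ is at most $l$-ramified if and only if this group fixes it.
\end{cor}
\begin{proof}
Combine Propositions \ref{pro: fixed implies bounded} and \ref{pro: bounded implies fixed}, noting that $N_F$ is closed and normal.
\end{proof}

\section{Relating $I_F^l$ to known filtrations} \label{sec: comparison}

\subsection{Extensions with a pure generator}

\begin{pro} \label{pro: pure}
Let $L = F(\theta)$ be a finite Galois extension, with $\theta$ pure. Then $L/F$ is at most $l$-ramified if and only if $\beta(\theta - c) < l$ for some $c \in F$.
\end{pro}
\begin{proof}
The condition is sufficient by Propositions \ref{pro: Krasner} and \ref{pro: fixed implies bounded}. Suppose that it fails. Choose $\sigma \in \Aut(\Omega/F)$ such that $\sigma\theta$ is nearest to $\theta$ among the other conjugates. The ball $B = \{y \mid v(y - \theta) \geq v(\sigma\theta - \theta)\}$ is stable under $\sigma$. For $y \in B$ and $c \in F$ we have
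\[ v(f(y)) \geq v(\sigma\theta - \theta) + \sum_{i \geq 2} v(\theta - \theta_i) = v(f(c)) + \beta(\theta - c) \geq v(f(c)) + l. \]
Lemma \ref{lm: generic points} gives a Henselian $M$ that meets $B$ and does not contain $L$, and Lemma \ref{lm: Y} gives a morphism $H(L) \to H(M)$ over $H(F)$.
\end{proof}

For instance, a uniformizer of a totally ramified Galois extension of a discretely valued field is pure, and the criterion then says that the largest upper break is less than $l$ (\cite[Chapter IV, Section 3]{Ser79}).

\begin{cor} \label{cor: Artin-Schreier}
Let $F$ have characteristic $p$, and let $L = F(\theta)$ have degree $p$, where $\theta^p - \theta = b \in F$. Then $L/F$ is at most $l$-ramified if and only if $v(b - c^p + c) > -l$ for some $c \in F$.
\end{cor}
\begin{proof}
Let $z \in \bar F$ have degree less than $p$. Krasner's lemma gives $v(\theta - z) \leq 0$. So every conjugate of $z$ is at least as near to $\theta$ as $z$ is, and the same is true of their average, which lies in $F$. Thus $\theta$ is pure. Moreover $\beta(\theta - c) = -p\, v(\theta - c) = -v(b - c^p + c)$.
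\end{proof}

\subsection{Perfectoid fields}

\begin{pro} \label{pro: perfectoid}
If $F$ is perfectoid, then $I_F^l$ is trivial.
\end{pro}
\begin{proof}
As $v$ has rank one, Proposition \ref{pro: lifting} applies with $E = F$ and $C = \bar F$. It shows that each element of $\GG_F$ acts on $H(\bar F)$ as an element of $\Gamma_F$. Hence $H(\bar F) \subset \acl(H(F))$. So any $\sigma \in N_F$ satisfies $v(\sigma(x)/x - 1) \geq l$ for all $x \in \bar F^{\times}$. Applying this to $p^k$-th roots of $x$ replaces $l$ by the level $l_k$ from the proof of that proposition. The $l_k$ are unbounded, so $\sigma = 1$.
\end{proof}

\subsection{Relating to the work of Abbes and Saito}

Let $F$ be complete and discretely valued, with uniformizer $\pi$ and $v(\pi) = 1$. Let $L/F$ be finite Galois, with uniformizer $z_0$ and ramification index $e$. Complete $z_0$ to a system $z_0, \dots, z_k$ of nonzero generators of $\mO_L$ over $\mO_F$, and let $J$ be the kernel of
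\[ R = \mO_F[X_0, \dots, X_k, W^{\pm 1}]/(X_0^e - \pi W) \to \mO_L, \qquad X_i \mapsto z_i, \quad W \mapsto z_0^e/\pi. \]
For a sufficiently large finite Galois extension $F_1/F$, and $a \in F_1$ with $v(a) = l$, let $\mathcal Q^l$ be the normalization of $\Spec (R \otimes \mO_{F_1})[J/a]$. Its geometric special fiber $\bar{\mathcal Q}^l$ is reduced and independent of $F_1$. We use the following results of Abbes and Saito, whose formulation in terms of schemes is explained in \cite[Sections 1.1 and 1.2]{Sai09}.
\begin{enumerate}[(a)]
\item Specialization is a $\Gamma_F$-equivariant surjection $\Hom_F(L, \bar F) \to \pi_0(\bar{\mathcal Q}^l)$. It is bijective if and only if the $l$-th logarithmic ramification group fixes $L$ (\cite[Sections 3 and 9]{AS02}).
\item If it is not bijective, then there is a largest rational level $b \geq l$ at which it is not bijective (\cite[Theorem 3.16]{AS02}). The scheme $\bar{\mathcal Q}^b$ is finite \'etale over an affine space, and in particular is smooth (\cite[Corollary 4.12]{AS03}).
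\end{enumerate}

\begin{pro} \label{pro: Abbes-Saito}
The extension $L/F$ is at most $l$-ramified if and only if the $l$-th logarithmic ramification group fixes $L$.
\end{pro}
\begin{proof}
For an extension $M/F$, call an $\mO_F$-algebra map $x \colon R \to \mO_M$ an \emph{$l$-point} if $v \geq l$ on $x(J)$. We claim that $M$ has an $l$-point if and only if there is a morphism $H(L) \to H(M)$ over $H(F)$. Given a morphism, put $x(X_i) = z_i^*$ and $x(W) = (z_0^*)^e/\pi$. This is an $l$-point by Remark \ref{rmk: morphisms}(iii). Conversely, an $l$-point induces a ring homomorphism $\psi \colon \mO_L \to \mO_M/\{v \geq l\}$. Send $z_0^i u$, for $u \in \mO_L^{\times}$, to $[x(X_0)^i \psi(u)]$. This homomorphism fixes the classes of $\pi$ and of $\mO_F^{\times}$, and agrees with $\psi$ on $\mO_L$ modulo $l$. Dividing a tuple with sum zero by a term of least valuation, we see that its image is null. So we have a morphism.

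Suppose that the map in (a) is bijective, and that a Henselian $M$ has an $l$-point. This gives an $\mO_{\bar M}$-point of $\mathcal Q^l$. Its reduction lies on a connected component of $\bar{\mathcal Q}^l$, which is stable under the image of $\Gamma_M$. So $\Gamma_M$ fixes an embedding of $L$, that is, $L$ embeds in $M$.

Suppose that the map is not bijective, and take $b$ as in (b). Enlarge $F_1$ so that it contains $L$, and so that the components of $\bar{\mathcal Q}^b$ are defined over its residue field. Some $\sigma \in \Gal(F_1/F)$ that is nontrivial on $L$ stabilizes a connected component. This component is irreducible, by smoothness. Its generic point therefore defines a $\sigma$-invariant valuation on $F_1(X_0, \dots, X_k)$. Let $M$ be the Henselization of $F(X_0, \dots, X_k)$ for this valuation. The tautological map $R \to \mO_M$ is a $b$-point, and hence an $l$-point. But $\sigma$ lies in the decomposition group, so $L$ does not embed in $M$.
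\end{proof}

\section{Assembling the proofs} \label{sec: together}

\subsection{Deligne isomorphisms}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Part \eqref{main Galois} is Proposition \ref{pro: surjective} together with Corollary \ref{cor: kernel}.

For \eqref{main functorial}, choose universal domains $\Omega \supset F$ and $\Omega' \supset F'$. By Corollary \ref{cor: extension}, $\phi$ extends to an isomorphism $\tilde\phi \colon H(\Omega) \to H(\Omega')$. It identifies $\acl(H(F))$ with a subset of $\acl(H(F'))$ that is stable under $\Pi_l(F')$. Restriction to this subset is a continuous homomorphism $\Pi_l(F') \to \Pi_l(F)$, which by \eqref{main Galois} is the desired $\Del(\phi)$. Two choices of $\tilde\phi$ differ by an element of $\GG_F$, so they give conjugate homomorphisms. Compatibility with composition is clear. For an embedding of fields we may take $\Omega' = \Omega$ and $\tilde\phi = \mathrm{id}$.

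For \eqref{main filtration}, note that $(x_i)$ is null at level $m$ if and only if $(x_i, t)$ is null at level $l$ for some $t$ with $v(t) \geq \min v(x_i) + m$. So $H_m(\Omega)$, with its structure, is a quotient of $H_l(\Omega)$ definable over $H_l(F)$. The algebraic closure of $H_m(F)$ is therefore contained in that of $H_l(F)$. As $\tilde\phi$ induces an isomorphism $H_m(\Omega) \to H_m(\Omega')$, the two constructions are compatible.

For \eqref{main explicit}, let $Z$ be as in Proposition \ref{pro: Krasner}. All roots of $f^*$ have valuation $r$, so the description of $Z$ by null tuples shows that $\tilde\phi(Z) = \{y \mid v(f^*(y)) \geq nr + l\}$. This set has $n$ maximal discs, namely the images of those of $Z$. Each contains a root of $f^*$ by Lemma \ref{lm: discs}(iii), and hence exactly one. We thus get a bijection between the roots of $f$ and those of $f^*$, which is equivariant by the construction of $\Del(\phi)$. In particular $f^*$ is separable and irreducible. For $x$ and $y$ in two distinct maximal discs, $d(x, y)$ is the valuation of the difference of the corresponding roots. Since $\tilde\phi$ preserves $d$, the invariants $h$ and $\beta$ agree.
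\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: comparison}]
Completing a discretely valued Henselian field changes neither $\Gamma_F$ nor $H_l(F)$, and hence does not change $N_F$. So (i) follows from Proposition \ref{pro: Abbes-Saito} and Corollary \ref{cor: kernel}. The agreement with the classical filtration is proved in \cite{AS02}. Parts (ii) and (iii) are Corollary \ref{cor: Artin-Schreier} and Proposition \ref{pro: perfectoid}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: special cases}]
In (i), let $\psi$ be the ring isomorphism, and choose uniformizers $\pi$ and $\pi'$ whose images correspond under it. By Remark \ref{rmk: morphisms}(i), $\pi^i u \mapsto [{\pi'}^i \psi(u)]$ is an isomorphism $H_l(F) \to H_l(F')$. In (ii), we may assume that $F$ has characteristic zero. The multiplicative map $x \mapsto x^{\sharp}$ identifies the value groups, and induces a surjective ring homomorphism $\mO_{F^{\flat}} \to \mO_F/p$ (\cite[Lemma 3.4]{Sch12}). So it gives an isomorphism $H_l(F^{\flat}) \to H_l(F)$ with $l = v(p)$. In both cases, apply Theorems \ref{thm: main} and \ref{thm: comparison}.
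\end{proof}

\subsection{Standard isomorphisms for tori}

We use the notation of Theorem \ref{thm: tori}, and put $\Gamma = \Gal(L/F)$ and $n = [L : F]$.

\begin{lm} \label{lm: descent}
Let $s > 2h$, and let $t \in \T(L)$ satisfy $\sigma(t)/t \in \T(L)_s$ for all $\sigma \in \Gamma$. Then $t\, \T(L)_{s - h}$ meets $\T(F)$.
\end{lm}
\begin{proof}
We may assume that $t \notin \T(F)$ and that $s$ is as large as possible, so that $s \in vL$. By Euler's formula, $\mu = \theta^{n - 1}/\prod_{i \geq 2} (\theta - \theta_i)$ has trace $1$, and its valuation is $-h$. Choose $b \in L$ with $v(b) = s - h$. Let $(\chi_i)$ and $(e_i)$ be dual bases of $X^*(\T)$ and $X_*(\T)$. The coset $t\, \T(L)_{s - h}$ is stable under $\Gamma$, and has coordinates $Z_i \in \mO_L$ given by $\chi_i(x/t) = 1 + b Z_i$. On it we have the $\Gamma$-equivariant map
\[ \Psi(x) = \sum_{\sigma \in \Gamma} \sum_i \sigma e_i \otimes \sigma(\mu) \big((\sigma\chi_i)(x/\sigma t) - 1\big) \in X_*(\T) \otimes L. \]
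Here $(\sigma\chi_i)(x/\sigma t) = c_{\sigma, i} \prod_k (1 + b Z_k)^{\langle \sigma\chi_i, e_k \rangle}$, with $c_{\sigma, i} \equiv 1 \pmod s$. Expand, using $\sum_\sigma \sigma(\mu) = 1$ and $v(\mu b) = s - 2h > 0$. We find that $b^{-1}\Psi$ is given by elements of $\mO_L[Z_k, (1 + bZ_k)^{-1}]_k$, and that it reduces modulo the maximal ideal to $\sum e_k \otimes Z_k$ plus a constant. By Hensel's lemma $\Psi$ has exactly one zero, which is therefore fixed by $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: tori}]
As $\beta(\theta) \leq 2h < l$, Theorem \ref{thm: main}\eqref{main explicit} applies. Thus $L' = F'(\theta')$, where $\theta'$ is the root of $f^*$ in the maximal disc $B'$ of $\tilde\phi(Z)$ that contains $\tilde\phi[\theta]$, and $h(\theta') = h$. Put $s = l - 2h$.

Let $j \colon H_l(L) \to H_l(\Omega')$ be any morphism that extends $\phi$ and sends $[\theta]$ into $B'$. Let $P = \sum a_i X^i \in F[X]$ be nonzero of degree less than $n$, and put $\nu = \min v(a_i \theta^i)$. Lagrange interpolation at the $\theta_i$ gives $\nu \geq v(P(\theta)) - h$. Choose the representatives $a_i^*$ in $F'$. By the description of $B'$ in Proposition \ref{pro: Krasner},
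\[ P(\theta)^* \equiv \sum a_i^* (\theta^*)^i \equiv \sum a_i^* {\theta'}^i \pmod{\nu + l - h}. \]
So at level $s$, $j$ sends $[P(\theta)]$ to $[\sum a_i^* {\theta'}^i] \in H_s(L')$, which does not depend on $j$. Taking $j = \tilde\phi$, and arguing symmetrically with its inverse, we get an isomorphism $H_s(L) \cong H_s(L')$. Taking $j = {\sigma'}^{-1} \tilde\phi\, \sigma$, where $\sigma$ and $\sigma'$ correspond under $\Del(\phi)$, shows that it is equivariant. Applying $\Hom(X^*(\T), -)$ gives an equivariant isomorphism $\T(L)/\T(L)_s \cong \T'(L')/\T'(L')_s$. These isomorphisms induce isomorphisms at level $m$.

The image of an element of $\T(F)$ in $\T'(L')/\T'(L')_s$ is Galois invariant. Since $s > 2h$ and $s - h \geq m$, Lemma \ref{lm: descent} shows that its class modulo $\T'(L')_m$ comes from $\T'(F')$. The same holds with the two fields exchanged. So the isomorphism at level $m$ restricts to an isomorphism $\T(F)/\T(F)_m \cong \T'(F')/\T'(F')_m$. Its description by characters, and hence its functoriality, hold by construction.
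\end{proof}

\end{document}
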